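# On Moody's Criterion for Resolving Singularities

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $V$ be an irreducible affine variety in characteristic zero, carrying a singular foliation of dimension $r$, and let $J$ be an ideal of its coordinate ring. Moody [1] attaches to $J$ an ideal $\mathcal J(J)$ of determinants, and considers the condition that

$$J^N\mathcal J(J)^{r+2}=J^N\mathcal J(J\mathcal J(J))$$

for some $N$. He proves that it is necessary for the blowup of $J$ to resolve the foliation, and sufficient for one further Gauss blowup to do so.

This paper gives a short, self-contained proof. Once an ideal is divided by one of its elements, its determinants generate the Jacobians on a chart of its blowup. We apply this to $J$ and to $J\mathcal J(J)$. If $J$ resolves the foliation, the two ideals have the same blowup, and comparing the two answers gives the condition. The converse is a cancellation. Both implications turn out to hold in every characteristic.

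## 1. The Earlier Proofs

The proof in [1] builds a module of principal parts from the Atiyah class of $J$, and obtains from it an exact sequence of sheaves on the blowup (Proposition 2 and Corollary 3 there). The divisibility theorem of [2] then turns nonsingularity into an equation $S\mathcal J(J)=J^\alpha$. Necessity follows from a product inclusion and a formula for $\mathcal J(J^N)$ (Theorems 12 and 14). Both are proved with specially enlarged generating sequences, and both use characteristic zero.

The closest earlier work is Moody's second proof [3], which is part of a more general study of the Gauss blowup. It compares the two sides of the condition after pulling them back to blowups, and we take that plan from it. It still relies on Corollary 3 and Proposition 11 of [1]. It also needs a base change theorem for the jet sheaf of a product (Theorem 6), and a description of the category of torsion free sheaves on a blowup (Proposition 8), for which it refers to [2].

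The present proof is simpler in three ways.

- No base change theorem is needed, because we evaluate $\mathcal J$ of an ideal only on the blowup of that same ideal.
- The content of [1, Corollary 3] is proved directly, as an equality inside the function field, by expanding a determinant. Jet sheaves, Atiyah classes and exact sequences do not occur.
- We return from the blowup to the ring by clearing denominators. The divisibility theorem, the equivalence of categories and the power formula are not used.

Several ingredients are borrowed, although all are proved below. The argument for part (i) of the theorem is Moody's ([1, Theorem 12], shortened in [4, Lemma 1]), with a polarization that he credits to D. Rumynin. The cancellation in part (iii) is essentially that of [3]. The relation between the two kinds of determinant is classical. Moody records it in [5, Observation 13], and states a general comparison on blowups in [5, Theorem 1]. Our Lemma 1 is standard in the theory of blowing up modules [6], and the method of clearing denominators is standard too.

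## 2. A toy case, and the statement

Throughout, $R=k[x_1,\dots,x_n]$ is a finitely generated domain over a field $k$, its fraction field is $K$, and $V=\operatorname{Spec}R$.

Consider first a single nonzero vector field $\delta:R\to R$, written $a\mapsto\dot a$, with $J=R$. Put $H=(\dot x_1,\dots,\dot x_n)$ and $c_{ij}=\dot x_i\ddot x_j-\dot x_j\ddot x_i$. Here Moody's condition says that every $c_{ij}$ lies in $H^3$, and the foliation is nonsingular at a local ring $B$ when $B\delta(B)$ is principal. The two are linked by the quotient rule

$$\delta(\dot x_j/\dot x_i)=c_{ij}/\dot x_i^{\,2}.$$

If the foliation is nonsingular at a local ring $B$ of $V$, some $\dot x_i$ generates $B\delta(B)=HB$. Then $\dot x_j/\dot x_i$ lies in $B$, so its derivative lies in $\dot x_iB$, and $c_{ij}\in H^3B$. The identity $\dot x_ic_{jl}=\dot x_jc_{il}-\dot x_lc_{ij}$ takes care of the remaining $c_{jl}$.

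Conversely, suppose every $c_{ij}$ lies in $H^3$, and let $B=R[H/\dot x_i]$ be a chart of the blowup of $H$. The derivatives of the generators $x_j$ and $\dot x_j/\dot x_i$ all lie in $\dot x_iB$, so $B\delta(B)=\dot x_iB$.

In general, a *singular foliation* is a $K$-linear Lie subalgebra $L\subset\operatorname{Der}_k(K,K)$. Fix a $K$-basis $\delta_1,\dots,\delta_r$ of $L$. For $a\in K$ write $da$ for the row $(\delta_1a,\dots,\delta_ra)$, and put

$$D(a_1,\dots,a_r)=\det\begin{pmatrix}da_1\\ \vdots\\ da_r\end{pmatrix},\qquad W(a_0,\dots,a_r)=\det\begin{pmatrix}a_0&da_0\\ \vdots&\vdots\\ a_r&da_r\end{pmatrix}.$$

A *fractional ideal* is a nonzero finitely generated $R$-submodule $I$ of $K$. Let $\mathcal J(I)$ be the $R$-module generated by all $W(a_0,\dots,a_r)$ with $a_i\in I$. It is an ideal of $R$ if $I\subset R$ and the $\delta_i$ preserve $R$. The following is Theorem 15 of [1]. Its geometric terms are recalled in the next section.

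**Main Theorem.** *Let $k$ have characteristic zero and let $J$ be a fractional ideal.*

(i) *$\mathcal J(J)^{r+2}\subset\mathcal J(J\mathcal J(J))$.*

(ii) *If $L$ is nonsingular on $Bl_J(V)$, then for some $N\geq0$*

$$J^N\mathcal J(J)^{r+2}=J^N\mathcal J(J\mathcal J(J)).\tag{$*$}$$

(iii) *$Bl_{J\mathcal J(J)}(V)$ is the Gauss blowup of $Bl_J(V)$ along $L$. If $(*)$ holds for some $N$, then $L$ is nonsingular on this Gauss blowup.*

## 3. Foliations and Blowups

The blowup $Bl_I(V)$ is covered by the spectra of the *charts* $R[I/f]\subset K$, where $f$ runs through the nonzero members of any generating set of $I$. On such a chart, $I$ is generated by $f$.

For a ring $B$ with $R\subset B\subset K$, put

$$\Omega(B)=\sum_{b\in B}B\,db\ \subset K^r,\qquad \omega(B)=\sum_{b_1,\dots,b_r\in B}B\,D(b_1,\dots,b_r)\ \subset K.$$

Thus $\Omega(B)$ is the image of $\Omega_{B/k}$ in $\operatorname{Hom}_K(L,K)=K^r$, called the module of reduced differentials in [1]. The rows $dx_j$ span $K^r$ over $K$, since a derivation that kills every $x_j$ is zero. In particular $\omega(B)\neq0$.

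By the Leibniz rule, in both sums it suffices to use a set of $k$-algebra generators of $B$. By the quotient rule, both modules commute with localization. They therefore define coherent sheaves $\Omega_X$ and $\omega_X$ on any blowup $X$ of $V$. By definition, $L$ is *nonsingular* on $X$ if $\Omega_X$ is locally free.

**1. Lemma.** *Let $B$ be a local ring with $R\subset B\subset K$, and let $\Sigma$ be a set of rows spanning $K^r$ over $K$. The $B$-module generated by $\Sigma$ is free if and only if the $B$-module generated by the $r\times r$ determinants of rows of $\Sigma$ is principal. In particular, $\Omega(B)$ is free if and only if $\omega(B)$ is principal.*

*Proof.* If the first module is free, a basis has $r$ members, and by multilinearity its determinant generates the second module.

Conversely, a nonzero principal module over a local ring is generated by some member of any given generating set. So suppose that $\det(v_1,\dots,v_r)\neq0$ generates the second module, with $v_i\in\Sigma$. By Cramer's rule, the coordinates of each $v\in\Sigma$ in the $K$-basis $v_1,\dots,v_r$ lie in $B$. Hence the $v_i$ are a basis of the first module. ∎

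The *Gauss blowup* of $X$ along $L$ is the lowest blowup of $X$ on which $\Omega_X$ generates a locally free subsheaf of $K^r$. By the lemma, it is the blowup of $X$ along $\omega_X$. This is the description used in [1].

## 4. Calculation of $\mathcal J$

We use the Leibniz rule in the form

$$(ga,\,d(ga))=g\,(a,\,da)+a\,(0,\,dg).$$

It has two consequences. First, if $f_0,\dots,f_m$ generate $I$, then the rows $(a,da)$ with $a\in I$ span the same $R$-module as the finitely many rows $(f_i,df_i)$ and $f_i(0,dx_j)$. So $\mathcal J(I)$ is generated by the finitely many determinants formed from the latter rows. These are the explicit generators listed in [1, §2].

Second, in the matrix of $W(ga_0,\dots,ga_r)$ with $g\in K^\times$, the terms $a_i(0,dg)$ can be removed by subtracting multiples of the first column from the others. Hence $W(ga_0,\dots,ga_r)=g^{r+1}W(a_0,\dots,a_r)$, and

$$\mathcal J(gI)=g^{r+1}\mathcal J(I).\tag{1}$$

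**2. Proposition.** *Let $I$ be a fractional ideal, let $0\neq f\in I$, and let $B$ be $R[I/f]$ or any localization of it. Then*

$$\mathcal J(I)B=f^{r+1}\omega(B).$$

*Proof.* Both sides commute with localization, so take $B=R[I/f]$. By (1) we may replace $I$ by $I/f$ and $f$ by $1$. Now $1\in I$, so $R\subset I\subset B$, and $I$ generates $B$ as a $k$-algebra.

Expanding $W$ along its first column gives $\mathcal J(I)\subset\omega(B)$. Conversely, $\omega(B)$ is generated by the elements $D(a_1,\dots,a_r)=W(1,a_1,\dots,a_r)$ with $a_i\in I$, and these lie in $\mathcal J(I)$. ∎

In particular $\mathcal J(I)\neq0$, so $\mathcal J(I)$ is again a fractional ideal.

## 5. The Main Theorem

We prove slightly more than was stated in section 2.

**3. Theorem.** *Parts (ii) and (iii) of the Main Theorem hold over every field $k$. Part (i) holds whenever $(r+1)!\neq0$ in $k$.*

*Proof.* Write $H=\mathcal J(J)$ and $I=JH$.

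*Part (i).* For nonzero $g\in H$, equation (1) gives

$$g^{r+1}H=\mathcal J(gJ)\subset\mathcal J(I).$$

The powers $g^{r+1}$ generate $H^{r+1}$, by the inclusion–exclusion identity

$$(r+1)!\,g_0\cdots g_r=\sum_{S\subset\{0,\dots,r\}}(-1)^{r+1-|S|}\Big(\sum_{i\in S}g_i\Big)^{r+1}.$$

Hence $H^{r+2}\subset\mathcal J(I)$.

For the other two parts, take nonzero $f\in J$ and $h\in H$, and consider the charts

$$A=R[J/f],\qquad B=R[I/(fh)]=A[H/h].$$

The last equality holds because $J/f$ and $H/h$ both contain $1$, so their product contains each of them. As $f$ and $h$ vary, these charts cover $Bl_J(V)$ and $Bl_I(V)$ respectively.

*Part (ii).* Fix $f$, and let $O$ be the localization of $A$ at a prime. By Proposition 2 and Lemma 1, the module $HO=f^{r+1}\omega(O)$ is principal. Choose $h\in H$ generating it. For this $h$ we have $A\subset B\subset O$, so $O$ is also a localization of $B$. Proposition 2 therefore applies to $I$ as well, and gives

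$$\mathcal J(I)O=(fh)^{r+1}\omega(O)=h^{r+2}O=H^{r+2}O.$$

Since the prime was arbitrary, $\mathcal J(I)A=H^{r+2}A$.

It remains to clear denominators. Let $P,Q$ stand for $\mathcal J(I)$ and $H^{r+2}$ in either order, and let $f_0,\dots,f_m$ be nonzero generators of $J$. For each $i$ we have shown that

$$P\subset Q\,R[J/f_i]=\bigcup_{s\geq1}Q\,(J/f_i)^s.$$

The union is increasing and $P$ is finitely generated. So there is one $s$ with $f_i^sP\subset J^sQ$ for all $i$ and both orders. Put $N=(m+1)s$. Every monomial of degree $N$ in $f_0,\dots,f_m$ has some $f_i^s$ as a factor, so $J^NP\subset J^NQ$. The two orders together give $(*)$.

*Part (iii).* By Proposition 2, $HA=f^{r+1}\omega(A)$. For fixed $f$, the rings $B=A[H/h]$ are therefore charts covering the blowup of $\operatorname{Spec}A$ along $\omega(A)$. Thus $Bl_I(V)$ and the Gauss blowup of $Bl_J(V)$ are covered by the same charts in $K$, and they coincide.

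Now suppose $(*)$ holds, and multiply it by $B$. We have $JB=fB$ and $HB=hB$, while $\mathcal J(I)B=(fh)^{r+1}\omega(B)$ by Proposition 2. So

$$f^Nh^{r+2}B=f^N(fh)^{r+1}\omega(B).$$

Hence $\omega(B)=hf^{-r-1}B$ is principal. By Lemma 1, applied to the local rings of each $B$, the foliation is nonsingular on $Bl_I(V)$. ∎

Part (i) does require some restriction on the characteristic.

**4. Example.** Let $k$ have characteristic two and contain distinct elements $a,b,c$. Take

$$R=k[x,y,z],\qquad J=(x,y,z),\qquad \delta=ax\,\partial_x+by\,\partial_y+cz\,\partial_z,$$

so that $r=1$. Here $W(f,g)=\delta(fg)$, and $\delta$ multiplies each monomial by a scalar. Thus $H=\mathcal J(J)$ lies in $J^2$ and contains $xy$, $yz$ and $zx$. In particular $x^2y^2z^2\in H^3$.

On the other hand, $\mathcal J(JH)$ is generated by elements $\delta u$ with $u\in J^6$. These lie in $J^6$, and their coefficient of $x^2y^2z^2$ is zero because $\delta$ kills squares. The same is then true of their $R$-linear combinations. Hence $H^3\not\subset\mathcal J(JH)$.

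## 6. Connection with Nash's Question

Let $k$ be algebraically closed of characteristic zero, and let $L=\operatorname{Der}_k(K,K)$, so that $r=\dim V$. The Gauss blowup is now the Nash blowup. By section 3, $L$ is nonsingular on $X$ exactly when the Nash blowup of $X$ is an isomorphism. Nobile's theorem [7] says that this happens exactly when $X$ is nonsingular.

Put $J_0=R$ and $J_{i+1}=J_i\mathcal J(J_i)$. We recover Theorem 16 of [1].

**5. Corollary.** *Iterated Nash blowups resolve $V$ if and only if*

$$J_i^N\mathcal J(J_i)^{r+2}=J_i^N\mathcal J(J_{i+1})$$

*for some $i$ and $N$.*

*Proof.* By part (iii), $V_i=Bl_{J_i}(V)$ is the $i$-th iterated Nash blowup. If $V_i$ is nonsingular, part (ii) gives the equation. If the equation holds, part (iii) shows that $V_{i+1}$ is nonsingular. ∎

Castillo, Duarte, Leyton-Álvarez and Liendo [8] have found affine toric varieties in every dimension at least four that iterated Nash blowups do not resolve. For those varieties the equation fails for all $i$ and $N$.
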